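\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lvec}[1]{\overleftarrow{#1}}
\newcommand{\rvec}[1]{\overrightarrow{#1}}
\newcommand{\pai}[2]{\langle#1,#2\rangle}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Global regularity in discrete Mechanics on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular discrete Lagrangian on a Lie groupoid has a local evolution operator. We determine when its dynamics near a compact set is part of a global one, generated by a Lagrangian whose two Legendre transformations are diffeomorphisms. If auxiliary Euclidean variables are allowed, we give necessary and sufficient conditions on every Lie groupoid. The new Lagrangian can be defined on the whole enlarged groupoid exactly when, in addition, the source fibres are contractible. No auxiliary variables are needed for Lagrangians of mechanical type near the identities, or for a regular germ at a point of a Lie group. In the latter case the extension can be defined on the whole group if and only if the group is contractible.
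\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A discrete Lagrangian defines a dynamical system only implicitly: each step requires the solution of a nonlinear equation, which may have no solution or several. This happens both for variational integrators on $Q\times Q$ \cite{MW} and for the discrete rigid body of Moser and Veselov \cite{MV}. Weinstein \cite{We} placed both theories on a Lie groupoid $G\rightrightarrows M$ and asked for the right notion of regularity in that setting.

The answer was given by Marrero, Mart\'{\i}n de Diego and Mart\'{\i}nez \cite[Theorem 4.13]{MMM}. The Poincar\'e-Cartan $2$-section of $L$ is symplectic if and only if one, and then each, of the Legendre transformations $\F^\pm L:G\to A^*G$ is a local diffeomorphism. In that case a local evolution operator passes through every solution of the discrete Euler-Lagrange equations. Marrero, Mart\'{\i}n de Diego and Stern \cite{MMS} extended the equivalence to Lagrangian submanifolds of symplectic groupoids.

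These results are local. To obtain a Hamiltonian evolution operator on $A^*G$, it is assumed in \cite[Section 4.8]{MMM}, and again in \cite[Section 2.2]{MMM2}, that $\F^\pm L$ are global diffeomorphisms. Such a Lagrangian is called \emph{hyperregular}. The assumption is a real restriction: on a compact Lie group of positive dimension, for instance, it never holds.

In this paper we find out when a regular Lagrangian can be replaced by a hyperregular one. Let $L$ be given near a compact set $K\subset G$. A \emph{completion} of $L$ along $K$ is a hyperregular Lagrangian $L'(g,u,v)$, on an open subset of $G\times\R^k\times\R^k$ containing the identities, which agrees with $L(g)$ near $K$ up to terms of second order in $(u,v)$. The evolution operator of $L'$ is a diffeomorphism of its domain, so it can be iterated for all time. For $u=v=0$ it reproduces the dynamics of $L$ near $K$. We prove the following.
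\begin{itemize}
\item[--] On any Lie groupoid, $L$ has a completion along $K$ if and only if $L$ is regular on $K$, the maps $\F^\pm L$ are injective on $K$, and $K$ can be contracted to the identities along the source fibres (Theorem \ref{main} a)). The last condition is automatic for a finite trajectory in a source-connected groupoid. This gives a global form of \cite[Theorem 4.13 b)]{MMM} (Corollary \ref{traj}).

\item[--] The completion can be defined on all of $G\times\R^k\times\R^k$ if and only if, in addition, the source fibres are contractible (Theorem \ref{main} b)). The auxiliary variables cannot be dropped from either statement.

\item[--] On any Lie groupoid, a Lagrangian which is admissible along the identities agrees near them with a hyperregular Lagrangian on an open subset of $G$ itself (Theorem \ref{near}). Admissibility holds if the Hessian is symmetric and nondegenerate, or has definite symmetric part. It is also necessary when the anchor vanishes.

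\item[--] On a Lie group, every regular germ extends to a hyperregular Lagrangian on an open ball. It extends to a hyperregular Lagrangian on the whole group if and only if the group is contractible (Theorem \ref{groups}).
\end{itemize}

The closest global results that we know of concern symplectic twist maps. Gol\'e \cite{Go} gives sufficient conditions on a generating function for tori and treats negatively curved manifolds. For the annulus, the extension of a twist map to the whole cylinder is classical \cite{MF}.

Several of our tools are borrowed. Making an equation variational by duplicating the variables goes back to Bateman \cite{Ba}. The same device turns invertible maps into invertible gradient maps \cite{Meng}, and it has been applied to forced discrete systems \cite{MS}. We also use Klee's trick for extending embeddings \cite{Kl}, and theorems of Stallings \cite{St} and Meigniez \cite{Me}. One natural question, on existence without auxiliary variables, is settled here only for some classes of groupoids; it is stated in Section 6.

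Section 2 fixes the notation. In Section 3 we construct hyperregular Lagrangians near the identities. Section 4 contains the main theorem, and Section 5 treats the standard families of Lie groupoids.

\section{Lie groupoids and discrete Lagrangians}

\subsection{Lie groupoids}\label{s21}

Manifolds are Hausdorff and second countable, and maps are smooth. We follow the conventions of \cite{MMM}; see also \cite{Ma}. The source, target, identity section and inversion of $G\rightrightarrows M$ are $\alpha$, $\beta$, $\epsilon$ and $i$, and $gh$ is defined when $\beta(g)=\alpha(h)$. The Lie algebroid $A=AG=\epsilon^*\ker T\alpha$ has rank $n\geq1$ and anchor $\rho$. A section $X$ of $A$ gives vector fields
\[
\lvec X(g)=Tl_g\,X(\beta(g)),\qquad \rvec X(g)=-T(r_g\circ i)\,X(\alpha(g)).
\]
The fields $\lvec X$ span $\ker T\alpha$, the fields $\rvec X$ span $\ker T\beta$, and $[\rvec X,\lvec Y]=0$. Along the identities,
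\begin{equation}\label{lr}
\lvec X-\rvec X=T\epsilon\circ\rho(X).
\end{equation}

A \emph{bisection} is a section $c$ of $\alpha$ such that $\beta\circ c$ is a diffeomorphism. If $\rho(X)$ is complete, then so is $\lvec X$ \cite[Section 3.6]{Ma}, and we call $X$ complete. Every section becomes complete after multiplication by a suitable positive function. Hence $A$ is spanned by finitely many complete sections.

Given complete sections $X_1,\dots,X_m$ and $\mu\in\R^m$, let $\Phi_\mu$ be the map obtained by following $\lvec{X_1}$ for time $\mu_1$, then $\lvec{X_2}$ for time $\mu_2$, and so on. Then $c_\mu=\Phi_\mu\circ\epsilon$ is a bisection, and
\begin{equation}\label{cmu}
\Phi_\mu(g)=g\,c_\mu(\beta(g)),\qquad c_0=\epsilon,\qquad
\frac{\partial c_\mu}{\partial\mu_i}\Big|_{\mu=0}=X_i .
\end{equation}
We write $\varphi_\mu=\beta\circ c_\mu$.

Finally, $G^{[k]}=G\times\R^k\times\R^k\rightrightarrows M\times\R^k$ is the product of $G$ with the pair groupoid of $\R^k$. The arrow $(g,u,v)$ goes from $(\alpha(g),u)$ to $(\beta(g),v)$. We have $A^*G^{[k]}=A^*\times T^*\R^k$ and $(G^{[k]})^{[l]}=G^{[k+l]}$.

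\subsection{Regular and hyperregular Lagrangians}\label{s22}

Let $L$ be a function on an open set $U\subset G$. Its Legendre transformations $\F^\pm L:U\to A^*$ are defined by
\[
\pai{\F^-L(g)}{X(\alpha(g))}=\rvec X(g)L,\qquad
\pai{\F^+L(g)}{X(\beta(g))}=\lvec X(g)L .
\]
Thus $\F^-L$ covers $\alpha$ and $\F^+L$ covers $\beta$. The discrete Euler-Lagrange equations for a pair $(g,h)$ are $\F^+L(g)=\F^-L(h)$.

The Lagrangian is \emph{regular} at $g$ if the matrix $\rvec{X_i}\lvec{Y_j}L(g)$ is invertible, where $\{X_i\}$ and $\{Y_j\}$ are frames near $\alpha(g)$ and $\beta(g)$. Equivalently, either of the maps $\F^\pm L$ is a local diffeomorphism at $g$ \cite[Section 4.7]{MMM}.

\begin{definition}
$L$ is hyperregular on $U$ if both $\F^-L$ and $\F^+L$ are diffeomorphisms from $U$ onto $A^*$.
\end{definition}

In this case the equations have, for each $g\in U$, exactly one solution $h=\xi_L(g)$ in $U$. The map $\xi_L=(\F^-L)^{-1}\circ\F^+L$ is a diffeomorphism of $U$, and $\F^+L\circ(\F^-L)^{-1}$ is a Poisson automorphism of $A^*$ \cite[Section 4.8]{MMM}. Moreover, the fibres of $\alpha|_U$ and of $\beta|_U$ are diffeomorphic to $\R^n$.

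Hyperregularity is preserved by automorphisms of $G$. It is also preserved by the right translation $R_c(g)=g\,c(\beta(g))$ by a bisection. Indeed, $\F^-(L\circ R_c)=\F^-L\circ R_c$, while $\F^+(L\circ R_c)$ and $\F^+L\circ R_c$ differ by a vector bundle automorphism of $A^*$.

\begin{remark}
The equivalence in \cite[Theorem 4.13 a)]{MMM} has no global analogue. On the pair groupoid of $\R^2=\mathbb C$, let $L(x,x')=-\pai{e^{x}}{x'}$, with the complex exponential and the real inner product. Then $\F^-L$ is a diffeomorphism, but $\F^+L(x,x')=(x',-e^x)$ is neither injective nor surjective.
\end{remark}

\subsection{The Hessian along the identities}

For $L$ defined near $\epsilon(M)$, put
\[
\theta_L=\F^+L\circ\epsilon,\qquad B_L(X,Y)=(\rvec X\lvec YL)\circ\epsilon .
\]
Then $B_L$ is a bilinear form on $A$, nondegenerate exactly where $L$ is regular. Let $S_L$ and $W_L$ be its symmetric and skew-symmetric parts. By (\ref{lr}), $B_L(X,Y)=(\lvec X\lvec YL)\circ\epsilon-\rho(X)\theta_L(Y)$. Hence
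\begin{equation}\label{skew}
W_L=-\tfrac12\,d\theta_L,
\end{equation}
where $d$ is the differential of $A$. In particular, $W_L$ depends only on the first derivatives of $L$ along $\epsilon(M)$.

Let $W$ be a skew-symmetric form on $A$. Two symmetric forms are \emph{$W$-homotopic} if they are joined by a smooth path of symmetric forms $S_s$ with $S_s+W$ everywhere nondegenerate. A nondegenerate symmetric form $T$ is \emph{dominant} if $\lambda T+W$ is nondegenerate for all $\lambda\geq1$.

\begin{definition}
$L$ is admissible if $S_L$ is $W_L$-homotopic to a dominant form.
\end{definition}

If $S_L$ is definite, or if $W_L=0$ and $L$ is regular along $\epsilon(M)$, then $S_L$ is itself dominant. So $L$ is admissible in both cases.

\section{Hyperregular Lagrangians near the identities}

Fix a complete Riemannian metric on $M$ and a fibre metric on $A$. Identify a neighbourhood of $\epsilon(M)$ with a neighbourhood of the zero section of $A$, in such a way that $\alpha$ is the bundle projection and the vertical differential along $\epsilon(M)$ is the identity. A chart of $M$ and an orthonormal frame $\{X_i\}$ give coordinates $(x,y)$, in which
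\begin{equation}\label{coord}
\F^+L=P\,\partial_yL,\qquad \F^-L=R\,\partial_yL-\rho(L).
\end{equation}
Here $P$ and $R$ are matrix functions equal to the identity for $y=0$, and $\rho(L)$ is the column of the derivatives $\rho(X_i)L$ taken at constant $y$. The Lagrangian is regular where the matrix $\partial_y\F^-L$ is invertible. For $y=0$ this is the matrix of $B_L$.

For every positive continuous function $\delta$ on $M$ there is a smooth $r>0$ with $r+|dr|\leq\delta$. It suffices to take a combination, with small positive coefficients, of a compactly supported partition of unity. We say that $r$ is \emph{small} if $r+|dr|\le\delta$ for a suitable $\delta$. All estimates below are made on a locally finite family of compact sets which cover $M$ and lie in charts, so one $\delta$ serves for all of them. We always take $r$ so small that
\begin{equation}\label{dist}
\operatorname{dist}(\alpha(g),\beta(g))\leq1\qquad\text{when }|y|\leq2r(x).
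\end{equation}

\begin{lemma}\label{glue}
Let $L_1$ be hyperregular on an open set $U\supset\epsilon(M)$. Let $L$ have the same values and first derivatives as $L_1$ along $\epsilon(M)$, and put $W=W_L=W_{L_1}$. If $S_L$ and $S_{L_1}$ are $W$-homotopic, then there is a hyperregular Lagrangian on $U$ which equals $L$ near $\epsilon(M)$.
\end{lemma}

\begin{proof}
Let $S_s$ be the homotopy, with $S_0=S_L$ and $S_1=S_{L_1}$. Near $\epsilon(M)$ define
\[
L_s=(1-s)L+sL_1+\tfrac12\bigl(S_s-(1-s)S_0-sS_1\bigr)(y,y).
\]
Then $B_{L_s}=S_s+W$. The functions $\partial_sL_s$ and $\partial_s^2L_s$ are $O(|y|^2)$, and their first derivatives are $O(|y|)$.

Let $\chi:\R\to[0,1]$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For small $r$, put $\sigma=\chi(\log|y|/\log r)$. Define $L'=L_\sigma$ on $C=\{|y|\leq r\}\subset U$, and $L'=L_1$ on $U\setminus C$. This function is smooth, and it equals $L$ for $|y|\leq r^2$.

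On the region $r^2\leq|y|\leq r$, the first derivatives of $\sigma$ are $O(|y|^{-1}|\log r|^{-1})$. Its second derivatives of types $\partial_y\partial_y$ and $\partial_y\partial_x$ are $O(|y|^{-2}|\log r|^{-1})$. By (\ref{coord}), no other derivatives of $\sigma$ enter $\partial_y\F^-L'$. Therefore, on $C$,
\[
\partial_y\F^-L'=S_\sigma+W+O(r)+O(|\log r|^{-1}),
\]
and $L'$ is regular when $r$ is small.

By (\ref{dist}), $C$ meets every $\alpha$-fibre and every $\beta$-fibre in a compact set. On each fibre of $\alpha|_U$, the map $\F^-L'$ is thus a local diffeomorphism which agrees with a diffeomorphism onto $A_x^*$ outside a compact set. It is proper, hence a covering. Since the fibre is connected and $A_x^*$ is simply connected, it is a diffeomorphism. The same argument applies to $\F^+L'$ on the fibres of $\beta|_U$.
\end{proof}

We next need a function whose gradient blows up at the boundary of a bounded domain, and whose Hessian stays invertible under perturbations proportional to the gradient. In indefinite signature we use a domain with saddle-shaped faces.

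\begin{lemma}\label{model}
For $w=(a,b)$ in a Euclidean space $E^+\oplus E^-$, put
\[
p_+=1-|a|^2+\tfrac19|b|^2,\qquad p_-=1-|b|^2+\tfrac19|a|^2 .
\]
The domain $\Delta=\{p_+>0,\ p_->0\}$ is star-shaped and contained in $\{|w|<3/2\}$. On $\Delta$, the functions $f=\frac12\log(p_-/p_+)$ and $\kappa=1/p_++1/p_-$ satisfy
\[
\kappa\geq1,\qquad |f|\leq\kappa,\qquad \tfrac19\kappa|w|\leq|\nabla f|\leq\kappa|w|,\qquad
\|(\Hess f)^{-1}\|\leq18/\kappa .
\]
Moreover, $f=\frac59(|a|^2-|b|^2)+O(|w|^4)$.
\end{lemma}

\begin{proof}
We have $p_\pm(sw)\geq\min(1,p_\pm(w))$ for $s\in[0,1]$, so $\Delta$ is star-shaped. The inequalities $p_++p_-/9>0$ and $p_-+p_+/9>0$ give $|a|^2,|b|^2<9/8$. Hence $|w|<3/2$ and $p_\pm\leq9/8$, and the bounds $\kappa\ge1$ and $|f|\leq\kappa$ follow. The expansion at $0$ is immediate.

Put $\lambda_\pm=1/p_\pm+1/(9p_\mp)$, so that $\kappa/9\leq\lambda_\pm\leq\kappa$. Then $\nabla f=(\lambda_+a,-\lambda_-b)$, which gives the bounds for $\nabla f$. For $z=(z_+,z_-)$,
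\begin{align*}
\Hess f(z,z)={}&\lambda_+|z_+|^2-\lambda_-|z_-|^2\\
&+\frac{2}{p_+^2}\bigl(a\cdot z_+-\tfrac19b\cdot z_-\bigr)^2
-\frac{2}{p_-^2}\bigl(b\cdot z_--\tfrac19a\cdot z_+\bigr)^2 .
\end{align*}
We claim that $\Hess f(z,z)\geq\frac12\lambda_+|z|^2$ on some subspace of dimension $\dim E^+$.

If $|b|^2\leq1/2$, take the subspace $z_-=0$. Since $p_-\geq1/2$, the last term has modulus at most $|z_+|^2/(18p_-)\leq\frac12\lambda_+|z_+|^2$.

If $|b|^2>1/2$, take the subspace $z_-=(a\cdot z_+)\,b/(9|b|^2)$. There the last term vanishes and $|z_-|^2\leq|z_+|^2/36$. As $\lambda_-\leq9\lambda_+$, we get $\Hess f(z,z)\geq\frac34\lambda_+|z_+|^2\geq\frac12\lambda_+|z|^2$.

This proves the claim. Exchanging $a$ and $b$, we also have $\Hess f(z,z)\leq-\frac12\lambda_-|z|^2$ on a subspace of dimension $\dim E^-$. By the min-max principle, every eigenvalue of $\Hess f$ has modulus at least $\kappa/18$.
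\end{proof}

\begin{theorem}\label{near}
Let $G$ be any Lie groupoid and let $L$ be an admissible Lagrangian. Every neighbourhood of $\epsilon(M)$ contains an open set $U\supset\epsilon(M)$ carrying a hyperregular Lagrangian which equals $L$ near $\epsilon(M)$.
\end{theorem}

\begin{proof}
Let $T$ be a dominant form which is $W_L$-homotopic to $S_L$. Choose the fibre metric and an orthogonal splitting $A=A^+\oplus A^-$ so that $T(w,w)=|a|^2-|b|^2$ for $w=(a,b)$. Use frames adapted to the splitting. Fix a smooth function $t\geq1+200\|B_L\|$ on $M$. For small $r$ put
\[
w=y/r,\qquad U=\{w\in\Delta\},\qquad L_1=L+t\,r^2f(w).
\]
From (\ref{coord}) we obtain
\begin{align*}
\F^+L_1&=\F^+L+tr\,P\,\nabla f,\\
\F^-L_1&=\F^-L+tr\bigl[R\,\nabla f-\bigl(r\rho(t)/t+2\rho(r)\bigr)f+\rho(r)\,(w\cdot\nabla f)\bigr],\\
\partial_y\F^-L_1&=\partial_y\F^-L+t\bigl[\bigl(R+\rho(r)w^{T}\bigr)\Hess f+r(\partial_yR)\nabla f\\
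&\hspace{3.6cm}-\bigl(r\rho(t)/t+\rho(r)\bigr)(\nabla f)^{T}\bigr].
\end{align*}
Write $o(1)$ for quantities which tend to $0$ with $r+|dr|$, uniformly in $w\in\Delta$. By Lemma \ref{model} and the choice of $t$,
\[
t^{-1}\partial_y\F^-L_1=(I+o(1))\Hess f+\mathcal E,\qquad \|\mathcal E\|\leq\tfrac1{100}+o(1)\kappa .
\]
Since $\|(\Hess f)^{-1}\|\,\|\mathcal E\|\leq\frac{18}{100}+o(1)$, the Lagrangian $L_1$ is regular on $U$ when $r$ is small.

Next, $\F^\pm L_1=\F^\pm L+tr(\nabla f+o(1)\kappa)$. If $\kappa\geq4$, then one of $p_\pm$ is at most $1/2$, so $|w|^2\geq1/2$ and
\[
|\F^\pm L_1|\geq tr\kappa/20-|\F^\pm L| .
\]
The sublevel sets of $\kappa$ are compact in $\Delta$. Together with (\ref{dist}), this shows that the maps $\F^\pm L_1:U\to A^*$ are proper. Being local diffeomorphisms, they are coverings. They are also homotopy equivalences, because $U$ deformation retracts onto $\epsilon(M)$ and $\F^\pm L_1\circ\epsilon$ are sections of $A^*$. Hence $L_1$ is hyperregular.

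Finally, $L_1$ and $L$ agree to first order along $\epsilon(M)$, and $S_{L_1}=S_L+\frac{10}9tT$. The form $S_L$ is $W_L$-homotopic to $T$, and then to $\frac{10}9tT$ because $T$ is dominant. The segment from $\frac{10}9tT$ to $S_{L_1}$ is a $W_L$-homotopy by the choice of $t$. Lemma \ref{glue} completes the proof.
\end{proof}

For a bundle of Lie groups the hypothesis cannot be weakened.

\begin{proposition}\label{zero}
Suppose that $\rho=0$, and let $\Lambda$ be hyperregular on an open set $U\supset\epsilon(M)$. Let $\theta$ be a section of $A^*$, and put
\[
\sigma_s=(\F^-\Lambda)^{-1}\circ(s\theta),\qquad \Lambda_s=\Lambda\circ R_{\sigma_s},\qquad s\in[0,1].
\]
Then $\Lambda_1$ is hyperregular, $\theta_{\Lambda_1}=\theta$, and $S_{\Lambda_1}$ is $W_{\Lambda_1}$-homotopic to a dominant form with the signature of $S_{\Lambda_0}$. In particular, $\Lambda$ is admissible.
\end{proposition}

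\begin{proof}
The fibres of $\alpha|_U$ are connected and $\rho=0$, so $\alpha=\beta$ on $U$. Thus $\sigma_s$ is a bisection, and $\Lambda_s$ is hyperregular on a neighbourhood of $\epsilon(M)$. By (\ref{lr}), $\theta_{\Lambda_s}=\F^-\Lambda_s\circ\epsilon=s\theta$.

Put $W=W_{\Lambda_1}$ and $T_s=S_{\Lambda_s}$. By (\ref{skew}), $B_{\Lambda_s}=T_s+sW$, and this form is nondegenerate for all $s\in[0,1]$. If $s_0$ is a sufficiently small positive function on $M$, then $T_{s_0}/s_0$ is dominant and has the signature of $T_0$. The forms $T_s/s$, with $s$ running from $1$ to $s_0$, give the homotopy.

For the last assertion take $\theta=\theta_\Lambda$. Then $\sigma_1=\epsilon$ and $\Lambda_1=\Lambda$.
\end{proof}

\begin{remark}\label{nonadm}
Regular Lagrangians need not be admissible. Let $G\rightrightarrows S^1$ be the trivial bundle whose fibre is the $ax+b$ group, with $[e_1,e_2]=e_2$. By (\ref{skew}), $W_L(e_1,e_2)=\frac12\theta_L(e_2)$, so $B_L$ can be prescribed freely. Let $B_L(x)$ be the rotation by the angle $x$.

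If $L$ were admissible, this loop would be homotopic in $GL^+(2,\R)$ to a loop of symmetric matrices. These would be definite, so the loop would be null-homotopic, which it is not. By Proposition \ref{zero}, no hyperregular Lagrangian on an open subset of $G$ equals $L$ near the identities.
\end{remark}

\section{Global regularity on Lie groupoids}

\subsection{Completions of a discrete Lagrangian}

In this section $K\subset G$ is compact and $L$ is defined near $K$.

\begin{definition}
A completion of $L$ along $K$ is a hyperregular Lagrangian $L'$ on an open set $U'\subset G^{[k]}$, for some $k$, such that $U'$ contains the identities and $K\times\{(0,0)\}$, and
\[
L'(g,0,0)=L(g),\qquad \partial_uL'(g,0,0)=\partial_vL'(g,0,0)=0
\]
for all $g$ near $K$. The completion is global if $U'=G^{[k]}$.
\end{definition}

For a completion and for $g$ near $K$ we have
\begin{equation}\label{restr}
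\F^\pm L'(g,0,0)=(\F^\pm L(g),0)\in A^*\times T^*\R^k .
\end{equation}
Consequently, two points $g,h$ near $K$ solve the discrete Euler-Lagrange equations for $L$ if and only if $\xi_{L'}(g,0,0)=(h,0,0)$.

\begin{definition}
$K$ is $\alpha$-contractible if there are an open set $O\supset K$ and a smooth homotopy $h_t:O\to G$ from $\epsilon\circ\alpha$ to the inclusion, such that $\alpha\circ h_t=\alpha$ and $h_t$ fixes the points of $O\cap\epsilon(M)$.
\end{definition}

\begin{theorem}\label{main}
Let $G$ be a Lie groupoid, $K\subset G$ a compact set and $L$ a Lagrangian defined near $K$.

{\bf a)} $L$ has a completion along $K$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $L$ is regular at every point of $K$;
\item[(ii)] $\F^-L$ and $\F^+L$ are injective on $K$;
\item[(iii)] $K$ is $\alpha$-contractible.
\end{enumerate}

{\bf b)} $L$ has a global completion along $K$ if and only if {\rm(i)} and {\rm(ii)} hold and the $\alpha$-fibres of $G$ are contractible.
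\end{theorem}

The proof has three steps. We first extend $\F^\pm L$ to diffeomorphisms, without requiring that they come from a function. We then recover a Lagrangian by duplicating the variables. Both steps need a domain with contractible fibres, and the last step constructs one around $K$.

\subsection{Extension of the Legendre transformations}

We use two published results.
\begin{itemize}
\item[--] A contractible manifold without boundary, of dimension at least $5$ and simply connected at infinity, is diffeomorphic to a Euclidean space \cite{St}. In particular, $F\times\R^5$ is a Euclidean space whenever the manifold $F$ is contractible.
\item[--] A surjective submersion whose fibres are all diffeomorphic to $\R^p$ is a locally trivial bundle \cite[Corollary 31]{Me}.
\end{itemize}
The second has the following standard consequence.

\begin{lemma}\label{bundle}
Let $\pi:Z\to M$ be a submersion with fibres diffeomorphic to $\R^p$, and let $z$ be a section. Then $Z$ is diffeomorphic over $M$ to the vector bundle $N=z^*\ker T\pi$.
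\end{lemma}

\begin{proof}
Call a diffeomorphism from $Z$ to $N$, over an open subset of $M$, normalized if it takes $z$ to the zero section and its vertical differential along $z$ is the identity. By local triviality, these exist near each point. Two of them, $e_1$ and $e_2$, differ on their common domain by a normalized diffeomorphism $\psi=e_2\circ e_1^{-1}$ of $N$. The maps $\psi_s(w)=\psi(sw)/s$, with $\psi_0=\mathrm{id}$, form a smooth path of normalized diffeomorphisms. If $s$ is a cut-off function on $M$, then $\psi_s\circ e_1$ interpolates between $e_1$ and $e_2$. We conclude by induction over a locally finite cover.
\end{proof}

\begin{lemma}\label{klee}
Let $D\subset G$ be an open set containing $\epsilon(M)\cup K$, such that the fibres of $\alpha|_D$ and $\beta|_D$ are contractible. Assume {\rm(i)} and {\rm(ii)}. Then, for some $j$, there are diffeomorphisms
\[
e^-,e^+:D\times\R^j\longrightarrow A^*\times\R^j,
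\]
covering $\alpha$ and $\beta$ respectively, with $e^\pm(g,0)=(\F^\pm L(g),0)$ for $g$ near $K$.
\end{lemma}

\begin{proof}
The fibres of $\alpha:D\times\R^5\to M$ are Euclidean spaces. Lemma \ref{bundle}, applied to the section $(\epsilon,0)$, identifies $D\times\R^5$ over $M$ with $E=A^*\times\R^5$. Under this identification, $\F^-L\times\mathrm{id}$ is a fibre-preserving local diffeomorphism $\phi$ of $E$, defined near the compact set $K_0=K\times\{0\}$. It is injective on $K_0$, and therefore on a neighbourhood of $K_0$.

Multiplying $\phi$ and $\phi^{-1}$ by cut-off functions, we get fibre-preserving maps $\phi_1,\phi_2:E\to E$ such that $\phi_1=\phi$ and $\phi_2\circ\phi_1=\mathrm{id}$ near $K_0$. Following Klee \cite{Kl}, define
\[
\Psi:E\oplus E\to E\oplus E,\qquad \Psi(a,b)=\bigl(b+\phi_1(a),\;a-\phi_2(b+\phi_1(a))\bigr).
\]
This map is a composition of two shears and a swap, so it is a diffeomorphism over $M$. For $a$ near $K_0$ we have $\Psi(a,0)=(\phi(a),0)$. Choose a vector bundle $E'$ with $E\oplus E'\cong M\times\R^{j-5}$, and put $e^-=\Psi\times\mathrm{id}_{E'}$.

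The construction of $e^+$ is the same, since $Ti$ identifies $\epsilon^*\ker T\beta$ with $A$.
\end{proof}

\subsection{Duplication of variables}

\begin{proposition}\label{double}
Let $H\rightrightarrows N$ be a Lie groupoid, $D\subset H$ an open set containing the identities, and $L_0$ a function on $D$. Let $E^-,E^+:D\to A^*H$ be diffeomorphisms covering $\alpha$ and $\beta$ respectively. Then, for some $m$, there is a hyperregular Lagrangian $L'(h,\mu,\nu)$ on an open set $U'\subset H^{[m]}$ such that:
\begin{enumerate}
\item $U'$ contains the identities and $D\times\{(0,0)\}$, and $U'=H^{[m]}$ if $D=H$;
\item $L'(h,0,0)=L_0(h)$ for all $h\in D$;
\item $\partial_\mu L'$ and $\partial_\nu L'$ vanish at $(h,0,0)$ whenever $E^\pm(h)=\F^\pm L_0(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_m$ be complete sections spanning $AH$. For $x\in N$ define $\mathsf X_x:\R^m\to A_xH$ by $\mathsf X_x\mu=\sum\mu_iX_i(x)$. Let $C_x=\ker\mathsf X_x$, and let $\pi_x$ be the orthogonal projection onto $C_x$.

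Through $E^-$, the set $D$ is a vector bundle having $\epsilon$ as a section. So it deformation retracts onto $\epsilon(N)$, and the maps $\alpha,\beta:D\to N$ are homotopic. Hence there are isomorphisms $J(h):C_{\beta(h)}\to C_{\alpha(h)}$ depending smoothly on $h\in D$. On $D\times\R^m\times\R^m$ define
\[
\Lambda(h,\mu,\nu)=L_0(h)+\pai{E^-(h)}{\mathsf X_{\alpha(h)}\mu}-\pai{E^+(h)}{\mathsf X_{\beta(h)}\nu}
+\pai{\mu}{J(h)\pi_{\beta(h)}\nu}.
\]

We show that $\Lambda$ is hyperregular by inverting $\F^-\Lambda$. A value of $\F^-\Lambda$ consists of the base point $(x,\mu)$, where $x=\alpha(h)$, the covector $-\partial_\mu\Lambda$, and the covector $Y\mapsto\rvec Y(h)\Lambda$ on $A_xH$. First,
\[
\partial_\mu\Lambda=\mathsf X_x^*E^-(h)+J(h)\pi_{\beta(h)}\nu\in C_x^\perp\oplus C_x .
\]
Since $\mathsf X_x^*:A_x^*H\to C_x^\perp$ is an isomorphism, any value of $\partial_\mu\Lambda$ determines a unique $h$ and a unique $\pi_{\beta(h)}\nu$.

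It remains to find $\mathsf X_{\beta(h)}\nu$. The vector $\rvec Y(h)$ is tangent to the $\beta$-fibre through $h$, along which $\pi_{\beta(h)}\nu$ and $\mathsf X_{\beta(h)}\nu$ are constant. Therefore
\[
\rvec Y(h)\Lambda=\ell(Y)-\pai{TE^+(\rvec Y(h))}{\mathsf X_{\beta(h)}\nu},
\]
where $\ell$ depends only on $h$, $\mu$ and $\pi_{\beta(h)}\nu$. Now $E^+$ maps that $\beta$-fibre diffeomorphically onto the vector space $A^*_{\beta(h)}H$. So $Y\mapsto TE^+(\rvec Y(h))$ is a linear isomorphism, and the last equation has a unique solution $\mathsf X_{\beta(h)}\nu$ for any value of its left-hand side. Each step is smooth in the data, so $\F^-\Lambda$ is a diffeomorphism. Exchanging the roles of $\alpha$ and $\beta$, the same holds for $\F^+\Lambda$.

We now remove the terms of $\Lambda$ that are linear in $(\mu,\nu)$. With the bisections of (\ref{cmu}), the formula
\[
\Gamma(h,\mu,\nu)=\bigl(c_\mu(\alpha(h))^{-1}\,h\,c_\nu(\beta(h)),\,\mu,\,\nu\bigr)
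\]
defines an automorphism of the groupoid $H^{[m]}$, which fixes the points with $\mu=\nu=0$. Thus $L'=\Lambda\circ\Gamma$ is hyperregular on $U'=\Gamma^{-1}(D\times\R^m\times\R^m)$, and (1) and (2) hold.

At $(h,0,0)$, the derivatives of the first component of $\Gamma$ with respect to $\mu_i$ and $\nu_i$ are $-\rvec{X_i}(h)$ and $\lvec{X_i}(h)$. Hence, at this point,
\[
\partial_{\mu_i}L'=\pai{E^-(h)-\F^-L_0(h)}{X_i},\qquad
\partial_{\nu_i}L'=\pai{\F^+L_0(h)-E^+(h)}{X_i},
\]
which gives (3).
\end{proof}

\begin{corollary}\label{core}
Under the hypotheses of Lemma \ref{klee}, $L$ has a completion along $K$. If $D=G$, it has a global completion.
\end{corollary}

\begin{proof}
Let $\tilde L$ be a function on $D$ equal to $L$ near $K$. Apply Proposition \ref{double} to $H=G^{[j]}$, the domain $D\times\R^j\times\R^j$, and
\[
L_0(g,u,v)=\tilde L(g),\qquad E^-(g,u,v)=(u,e^-(g,v)),\qquad E^+(g,u,v)=(v,e^+(g,u)).
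\]
Here the first entry of $E^\pm$ is the base point in $\R^j$. For $g$ near $K$ we have $E^\pm(g,0,0)=\F^\pm L_0(g,0,0)$, so $\partial_\mu L'$ and $\partial_\nu L'$ vanish when $u$, $v$, $\mu$, $\nu$ are zero. So do $\partial_uL'$ and $\partial_vL'$, because $L'=\tilde L(g)$ for $\mu=\nu=0$. Thus $L'$ is a completion with $k=j+m$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Let $L'$ be a completion. By (\ref{restr}), the maps $\F^\pm L$ are injective immersions near $K$. This gives (i) and (ii).

The map $\F^-L'$ identifies $U'$ with a vector bundle over $M\times\R^k$, in which the identities form a section. Contract the fibres linearly onto this section, restrict the homotopy to the points $(g,0,0)$, and project to $G$. This proves (iii). If the completion is global, then $\alpha^{-1}(x)\times\R^k$ is a Euclidean space for every $x$, so $\alpha^{-1}(x)$ is contractible.

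\smallskip
\emph{Sufficiency in} b). Inversion exchanges the $\alpha$-fibres and the $\beta$-fibres, so Corollary \ref{core} applies with $D=G$.

\smallskip
\emph{Sufficiency in} a). We first find complete sections $X_1,\dots,X_N$ and a smooth map $\zeta:G\to\R^N$ such that
\begin{equation}\label{lift}
g=c_{\zeta(g)}(\alpha(g))\quad\text{for }g\in K,\qquad \zeta=0\quad\text{on }\epsilon(M).
\end{equation}
Start with complete sections $X_1,\dots,X_m$ spanning $A$. Consider the vector bundle of pairs $(g,\mu)$ with $\mu$ orthogonal to the kernel of $\mu\mapsto\sum\mu_iX_i(\beta(g))$. The map $(g,\mu)\mapsto(g,\Phi_\mu(g))$ sends it into the manifold of pairs with the same source. It takes the zero section diffeomorphically onto the diagonal, and it is a local diffeomorphism along the zero section. So there is a smooth map $\mu(g,g')$, defined near the diagonal, with
\[
g'=\Phi_{\mu(g,g')}(g),\qquad \mu(g,g)=0 .
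\]

Let $h_t$ be as in (iii), and shrink $O$ to a neighbourhood of $K$ with compact closure in the original one. For $l$ large, the map
\[
\zeta(g)=\bigl(\mu(h_0(g),h_{1/l}(g)),\dots,\mu(h_{1-1/l}(g),h_1(g))\bigr)\in\R^{lm}
\]
is defined on $O$ and vanishes on $O\cap\epsilon(M)$. Repeat the list $X_1,\dots,X_m$ a total of $l$ times, put $N=lm$, and multiply $\zeta$ by a cut-off function equal to $1$ near $K$. This gives (\ref{lift}).

Next apply Theorem \ref{near} to the admissible Lagrangian $|y|^2/2$. We obtain an open set $V\supset\epsilon(M)$ such that $\alpha|_V$ and $\beta|_V$ are both isomorphic to the bundle $A^*\to M$. For $(g,u,v)\in G^{[N]}$ put
\[
\mu=v-u+\zeta(g),\qquad \gamma=c_\mu(\alpha(g))^{-1}g,
\]
and let $D\subset G^{[N]}$ be the open set where $\gamma\in V$. By (\ref{lift}), $D$ contains the identities and $K\times\{(0,0)\}$.

We check that the fibres of $D$ are contractible, using $(\mu,\gamma)$ as coordinates on them. On the source fibre over $(x,u)$, we recover the arrow from $g=c_\mu(x)\gamma$ and $v=u+\mu-\zeta(g)$. This fibre is therefore
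\[
\{(\mu,\gamma)\in\R^N\times V:\ \alpha(\gamma)=\varphi_\mu(x)\},
\]
which is a vector bundle over $\R^N$. On the target fibre over $(x',v)$, we recover the arrow from
\[
x=\varphi_\mu^{-1}(\alpha(\gamma)),\qquad g=c_\mu(x)\gamma,\qquad u=v-\mu+\zeta(g).
\]
This fibre is therefore $\R^N\times(V\cap\beta^{-1}(x'))$. Both fibres are contractible.

The Lagrangian $L(g)-\pai uv$ on $G^{[N]}$ satisfies (i) and (ii) on $K\times\{(0,0)\}$. By Corollary \ref{core} it has a completion along this set. As $\pai uv$ is of second order, this is also a completion of $L$ along $K$.
\end{proof}

\begin{corollary}\label{traj}
Let $G$ have connected $\alpha$-fibres. Let $(g_1,\dots,g_p)$ be a solution of the discrete Euler-Lagrange equations at whose points $L$ is regular, and suppose that the momenta $\F^-L(g_1),\dots,\F^-L(g_p),\F^+L(g_p)$ are distinct. Then $L$ has a completion $L'$ along $\{g_1,\dots,g_p\}$. The local evolution operators of $L$ through all the pairs $(g_i,g_{i+1})$ are restrictions of the single diffeomorphism $\xi_{L'}$.
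\end{corollary}

\begin{proof}
Conditions (i) and (ii) hold by hypothesis. For (iii) we may treat each point $g$ separately. If $g$ is an identity, use the homotopy $(x,y)\mapsto(x,ty)$ near $g$.

Otherwise, $g=c_\mu(\alpha(g))$ for suitable complete sections and some $\mu$. Indeed, the orbits of the flows of the complete fields $\lvec X$ are open in the connected $\alpha$-fibres. A small neighbourhood of $g$, disjoint from $\epsilon(M)$, contracts along the $\alpha$-fibres onto the image of $c_\mu$. The sections $c_{t\mu}$ then join $c_\mu$ to $\epsilon$.

The last assertion follows from (\ref{restr}).
\end{proof}

Taking $K=\emptyset$ in Theorem \ref{main} b), we obtain:

\begin{corollary}\label{exist}
The $\alpha$-fibres of $G$ are contractible if and only if, for some $k$, there is a hyperregular Lagrangian on all of $G^{[k]}$.
\end{corollary}

\begin{remark}
In Theorem \ref{main} b) the number $k$ can be bounded independently of $L$ and $K$. Since $A$ is spanned by $n+\dim M=\dim G$ sections, one may take $j=\dim G+10$ and $m=\dim G+j$. This gives $k=3\dim G+20$.

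One cannot always take $k=0$, even on the group $G=\R$. There a hyperregular Lagrangian is defined on an interval, and its second derivative has constant sign. The Lagrangian $L(g)=g^3/3+g^2/2$ satisfies (i)--(iii) on $K=\{-1,1\}$, but its second derivative has opposite signs at these two points. Similarly, the Lagrangian of Remark \ref{nonadm} has a global completion along the identities, but no completion with $k=0$.
\end{remark}

\section{Examples}

\subsection{Pair groupoids and fibrations}

Let $\pi:Q\to M$ be a surjective submersion, and let $G_\pi=Q\times_MQ\rightrightarrows Q$. Its $\alpha$-fibres are the fibres of $\pi$. There is a hyperregular Lagrangian on all of $G_\pi$ if and only if these fibres are diffeomorphic to $\R^n$.

Necessity was noted in Section \ref{s22}. Conversely, a locally trivial bundle with contractible fibres has a section. So $Q$ is a vector bundle by Lemma \ref{bundle}, and we may take $L(q,q')=\frac12|q'-q|^2$.

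In particular, the pair groupoid $Q\times Q$ carries a hyperregular Lagrangian if and only if $Q\cong\R^n$. The Whitehead manifold \cite{Wh} is contractible but not Euclidean. Its pair groupoid shows that $k=0$ cannot always be taken in Corollary \ref{exist}.

\subsection{Lie groups}

For a germ at a point of a Lie group, neither admissibility nor auxiliary variables are needed.

\begin{theorem}\label{groups}
Let $G$ be a Lie group and let $L$ be regular at $g_0\in G$. Then:
\begin{enumerate}
\item $L$ agrees near $g_0$ with a hyperregular Lagrangian on an open ball in $G$.
\item $L$ agrees near $g_0$ with a hyperregular Lagrangian on all of $G$ if and only if $G$ is contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
After a right translation we may assume that $g_0$ is the identity $\mathfrak e$. Put $W=W_L$.

(1) By Theorem \ref{near} it suffices to show that $L$ is admissible. In a fixed basis, the leading principal minors of $S+W$ are nonzero polynomials in the symmetric form $S$. So $S_L$ is $W$-homotopic to a nearby $S$ for which none of them vanishes. By the Gram-Schmidt process, $S+W$ is triangular with invertible diagonal part $S'$ in some basis. Then $S+\lambda S'+W$ is nondegenerate for all $\lambda\geq0$, and $S+\lambda S'$ is dominant for large $\lambda$.

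(2) If there is a hyperregular Lagrangian on $G$, then $G\cong\mathfrak g^*$ is contractible.

Conversely, let $G$ be contractible. By the Levi and Iwasawa decompositions \cite[Section 3.18]{Va}, \cite[Chapter VI]{Kn}, multiplication is a diffeomorphism onto $G$ from the product of three subgroups: the radical, and the factors $\mathsf K$ and $\mathsf{AN}$ of a Levi subgroup. All three are contractible. The group $\mathsf K$ is the product of a vector group and a compact group, so it is a vector group. Thus all three are simply connected and solvable, and each has global canonical coordinates of the second kind \cite[Section 3.18]{Va}. We get a basis $X_1,\dots,X_n$ of $\mathfrak g$ for which
\[
\Psi(t)=\exp(t_1X_1)\cdots\exp(t_nX_n)
\]
is a diffeomorphism from $\R^n$ onto $G$.

Given signs $\varepsilon_i=\pm1$, define $\Lambda(\Psi(t))=\frac12\sum\varepsilon_it_i^2$. The vectors $Y_i=(\partial_i\Psi)\Psi^{-1}$ form a basis of $\mathfrak g$, and $Y_i$ depends only on $t_1,\dots,t_{i-1}$. The equation $\F^-\Lambda(\Psi(t))=\mu$ is equivalent to the triangular system
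\[
t_i=\varepsilon_i\pai{\mu}{Y_i(t_1,\dots,t_{i-1})},\qquad i=1,\dots,n .
\]
It has a unique solution, which is smooth in $\mu$. The same argument applies to $\F^+\Lambda$, because $\Psi^{-1}\partial_i\Psi$ depends only on $t_{i+1},\dots,t_n$. So $\Lambda$ is hyperregular on $G$. It has a critical point at $\mathfrak e$, with Hessian $\operatorname{diag}(\varepsilon_i)$.

By the proof of (1), $S_L$ is $W$-homotopic to a dominant form $T$. Choose the signs so that $\Lambda$ has the signature of $T$, and apply Proposition \ref{zero} with $\theta=\theta_L$. After adding a constant, we get a hyperregular $\Lambda_1$ on $G$ which agrees with $L$ to first order at $\mathfrak e$. The form $S_{\Lambda_1}$ is $W$-homotopic to a dominant form with the signature of $T$.

Two dominant forms of the same signature are $W$-homotopic. To see this, join them by a path of nondegenerate symmetric forms and multiply the path by a large constant. Hence $S_L$ and $S_{\Lambda_1}$ are $W$-homotopic, and Lemma \ref{glue} applies with $U=G$.
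\end{proof}

For example, consider the Moser-Veselov Lagrangian $L(g)=-\operatorname{Tr}(\mathbb Ig)$ on $SO(d)$, with $d\ge2$ and $\mathbb I$ symmetric and positive definite. Here $B_L(X,X)=\operatorname{Tr}(X\mathbb IX^T)>0$ for $X\neq0$. So $L$ can be modified away from the identity to give a Poisson automorphism of the whole of $\mathfrak{so}(d)^*$. On the other hand, by Theorem \ref{main} b) it has no global completion, whatever the number of auxiliary variables.

\subsection{Action Lie groupoids}

Let a Lie group $H$ act on $M$ on the right. The action groupoid $M\times H$ carries a hyperregular Lagrangian if and only if $H$ is contractible. Necessity is clear, since the $\alpha$-fibres are copies of $H$. Conversely, let $\Lambda$ be hyperregular on $H$ and put $L(x,h)=\Lambda(h)$. Then
\[
\F^-L(x,h)=(x,\F^-\Lambda(h)),\qquad \F^+L(x,h)=(xh,\F^+\Lambda(h))
\]
are diffeomorphisms.

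In particular, take $M=\Pi\backslash H$, where $\Pi$ is a discrete subgroup of a contractible group $H$. Then $A^*=T^*M$, and we obtain a symplectic twist map defined on all of $T^*M$. This covers all nilmanifolds, and the quotients of the universal cover of $SL(2,\R)$.

The discrete heavy top of \cite[Section 5.3]{MMM} lives on $S^2\times SO(3)$. For it $\theta_L=0$, and $B_L$ is the inertia tensor divided by the time step. So Theorem \ref{near} applies.

\subsection{Atiyah groupoids}

Let $Q\to M$ be a principal $H$-bundle. The $\alpha$-fibres of the Atiyah groupoid $(Q\times Q)/H$ are diffeomorphic to $Q$. If $Q$ is connected, Corollary \ref{traj} applies to the discrete Lagrange-Poincar\'e equations. Global completions exist, under conditions (i) and (ii), exactly when $Q$ is contractible.

If $M=\R^d$ and $H$ is contractible, the groupoid is isomorphic to $H^{[d]}$. It then carries the hyperregular Lagrangian $\Lambda(h)+\frac12|v-u|^2$, with no further variables.

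\section{Conclusions and outlook}

Theorem \ref{main} decides, on every Lie groupoid, whether a discrete Lagrangian system near a compact set is part of a hyperregular one with auxiliary variables. Apart from regularity, the only obstructions are the failure of injectivity of the Legendre transformations and the topology of the source fibres. Theorems \ref{near} and \ref{groups} dispense with the auxiliary variables for admissible Lagrangians near the identities and for germs on Lie groups.

The following question remains open: does every Lie groupoid whose $\alpha$-fibres are diffeomorphic to $\R^n$ carry a hyperregular Lagrangian? The condition is necessary. We have shown that it is sufficient for Lie groups, action groupoids and the groupoids of fibrations, and that it is always sufficient after passing to $G^{[k]}$. We do not know the answer for the fundamental groupoid of an arbitrary closed manifold covered by $\R^n$, where it amounts to the existence of a global twist map of the cotangent bundle.

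\end{document}
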